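# A fixed-point proof of the capacity region of the MIMO Gaussian broadcast channel with common and confidential messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the capacity region of the two-receiver MIMO Gaussian broadcast channel with one common and two confidential messages. The channel matrices and the matrix power constraint are arbitrary. The converse obtains the required Gaussian covariance directly from the code, using de Bruijn's identity, Jensen's inequality and Brouwer's fixed-point theorem. It uses no single-letter outer bound, optimality conditions or extremal entropy inequality, and no reduction to invertible channels. The capacity–equivocation region of the MIMO wiretap channel follows from the same argument.

## 1. Introduction

### The theorem

A block of $n$ channel uses is
$$Y_k=H_kX+Z_k,\qquad k=1,2,$$
where $X\in\mathbb R^{t\times n}$, the matrices $H_k\in\mathbb R^{r_k\times t}$ are arbitrary, and $Z_k$ has i.i.d. $N(0,1)$ entries. A possibly randomized encoder maps independent uniform messages $W_0,W_1,W_2$, of rates $R_0,R_1,R_2$, to an input satisfying $\frac1nXX^\top\preceq S$. Here $S\succeq0$ is given.

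Receiver $k$ must recover $(W_0,W_k)$ with vanishing error probability. Secrecy requires $I(W_1;Y_2)=o(n)$ and $I(W_2;Y_1)=o(n)$. The capacity region is the closure of the set of achievable rate triples.

Logarithms are natural. For $A,K\succeq0$ put
$$g_A(K)=\tfrac12\log\det(I+AK),\qquad A_k=H_k^\top H_k,\qquad g_k=g_{A_k}.$$

**Theorem 1** (Liu, Liu, Poor and Shamai [1]; Ekrem and Ulukus [2]). *The capacity region is the set of nonnegative triples such that, for some $0\preceq B\preceq K\preceq S$,*
$$
\begin{aligned}
R_0&\le \min_{k=1,2}\,[g_k(S)-g_k(K)],\\
R_1&\le g_1(B)-g_2(B),\\
R_2&\le [g_2(K)-g_2(B)]-[g_1(K)-g_1(B)].
\end{aligned}\tag{1}
$$

This is Theorem 2 of [1], with $B_0=S-K$ and $B_1=B$. The other theorem of [1] is proved in Section 7.

### Earlier proofs

The difficulty is the converse. The simplest proofs I know are those of [1] and [2], which share five steps:

1. Reduce to square invertible channel matrices by a limiting argument.
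2. Maximize a weighted sum of the Gaussian rates, and derive the Karush–Kuhn–Tucker (KKT) conditions of this nonconvex problem.
3. Build an enhanced channel from the multipliers, following [4].
4. Prove a single-letter outer bound for the enhanced channel.
5. Invoke the extremal entropy inequality of Weingarten et al. [5, Corollary 4], which has a separate proof.

Two later methods treat related problems without enhancement. The doubling method [6, 7] needs a factorization inequality, existence of maximizers, and a characterization of the Gaussian law. The monotone-path method of [8] retains the KKT conditions. Both work with weighted sums of single-letter bounds. The simplified derivation in [9] concerns the case without a common message.

### What is new

The contribution is a new converse, based on Lemma 2. Steps 1, 2 and 4 disappear. Step 3 becomes one explicit formula. Step 5 is replaced by Lemma 2, which is proved in full and applied directly to the $n$-letter code.

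The obstacle to a direct argument is a circularity. The right enhanced channel depends on the covariance $K$, while the $K$ that imitates a given code depends on the channel through which the code is observed. Lemma 2 finds both at once, as a fixed point.

Several ingredients are borrowed:

- Gaussian interpolation and data processing for Fisher information underlie the monotone-path proofs [8, 10].
- Matching an input to a Gaussian covariance was used for degraded channels in [11, 12]. Related Gaussian comparisons appear in [13]. In those results the channels are fixed in advance.
- Lemma 3 is a form of the known explicit solution of the Gaussian wiretap optimization [9, 14].
- The direct part uses the scheme of [1] and is included for completeness.

## 2. Preliminaries

For a random matrix $V$ with $n$ columns, write $\langle V\rangle=\frac1n\mathbb E\,VV^\top$. The Frobenius norm is $|\cdot|$ and the operator norm is $\|\cdot\|$. For symmetric $\Delta$, the matrix $\Delta_+$ is obtained by replacing the negative eigenvalues with zero. It depends continuously on $\Delta$.

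**Normalization.** Every admissible input has the form $S^{1/2}X'$ with $\frac1nX'X'^\top\preceq I$, even when $S$ is singular. Likewise, the pairs $0\preceq B\preceq K\preceq S$ are the images of the pairs $0\preceq B\preceq K\preceq I$ under $K\mapsto S^{1/2}KS^{1/2}$. Replacing $H_k$ by $H_kS^{1/2}$, we therefore assume $S=I$. Let
$$\mathcal K=\{K:0\preceq K\preceq I\}.$$

**Degradation.** If $H^\top H\preceq H'^\top H'$, then $H=LH'$ for some $L$ with $\|L\|\le1$. The output of channel $H$ can then be simulated from that of $H'$: multiply by $L$ and add independent Gaussian noise of covariance $I-LL^\top$. In particular, the channels $H_k$ and $A_k^{1/2}$ are equivalent.

**De Bruijn's identity.** For $0<s<1$ put $\tau=\sqrt{s/(1-s)}$. Let $\xi$ be a random vector with finite second moment, and let $N\sim N(0,C)$ be independent of it, with $C\succ0$. The relative entropy between their laws is
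$$
D(\xi\|N)=\frac12\int_0^1\mathbb E\,\Big|C^{-1/2}\,\mathbb E\big[\xi-\tau N\,\big|\,\sqrt s\,\xi+\sqrt{1-s}\,N\big]\Big|^2\,ds.\tag{2}
$$
This is the classical formula for relative entropy as an integral of relative Fisher information. Appendix A derives this form from the I-MMSE relation.

## 3. The comparison lemma

Let $X$ be a random $t\times n$ matrix with $\Sigma:=\langle X\rangle\preceq I$, and let $U$ be a finite-valued random variable. For $A\succeq0$ define
$$F(A)=\tfrac1n\,I(X;A^{1/2}X+Z\mid U),$$
where $Z$ is standard Gaussian and independent of $(U,X)$.

**Lemma 2.** *Let $K\mapsto M(K)$ be any continuous map from $\mathcal K$ to the positive semidefinite $t\times t$ matrices. Then there is $K\in\mathcal K$ such that, with $M=M(K)$,*
$$F(M)=g_M(K),\qquad F(A)\ge g_A(K)\quad\text{for all }0\preceq A\preceq M.$$

*Proof.* For $K\in\mathcal K$ and $A\succeq0$, put $\Gamma=A^{1/2}$ and $G=K^{1/2}G_0$, where $G_0$ is a standard Gaussian $t\times n$ matrix independent of $(U,X,Z)$. Define
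$$Y_s=\Gamma\big(\sqrt s\,X+\sqrt{1-s}\,G\big)+Z,\qquad V_s=X-\tau G,$$
$$\hat V_s=\mathbb E[V_s\mid Y_s,U],\qquad Q(A,K)=\int_0^1\langle\hat V_s\rangle\,ds\succeq0.$$
We prove three properties of $Q$ and then choose $K$.

**(a) An identity.** With $C=I+\Gamma K\Gamma$,
$$F(A)-g_A(K)=\tfrac12\operatorname{tr}\big[\Gamma C^{-1}\Gamma\,\big(\Sigma-K-Q(A,K)\big)\big].\tag{3}$$

Apply (2), conditionally on $U$, to $\xi=\Gamma X+Z'$ and $N=\Gamma G+Z''$, where $Z',Z''$ are fresh standard Gaussian matrices. The columns of $N$ are i.i.d. $N(0,C)$. Writing out the Gaussian density, the left side of (2), averaged over $U$ and divided by $n$, is
$$g_A(K)-F(A)+\tfrac12\operatorname{tr}\big[\Gamma C^{-1}\Gamma(\Sigma-K)\big].$$

For the right side, realize $Z$ as $\sqrt s\,Z'+\sqrt{1-s}\,Z''$. Then
$$\sqrt s\,\xi+\sqrt{1-s}\,N=Y_s,\qquad \xi-\tau N=\Gamma V_s+(Z'-\tau Z'').$$
The last bracket is centered and independent of $(U,X,G,Z)$. The conditional expectation in (2) is therefore $\Gamma\hat V_s$, and the right side divided by $n$ is $\frac12\operatorname{tr}[\Gamma C^{-1}\Gamma\,Q(A,K)]$. This proves (3).

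**(b) Monotonicity.** If $A\preceq A'$, then $Q(A,K)\preceq Q(A',K)$.

Indeed, $V_s$ does not depend on $A$, and the observation $Y_s$ for $A$ is a degraded version of that for $A'$. So $\hat V_s$ for $A$ is a conditional expectation of $\hat V_s$ for $A'$, and Jensen's inequality applies.

**(c) Continuity.** $Q$ is finite and jointly continuous in $(A,K)$.

Fix $s$, put $T=Y_s-Z$, and let $\varphi$ be the density of $Z$. Bayes' formula gives
$$\mathbb E[V_s\mid Y_s=y,U=u]=\frac{\mathbb E[V_s\,\varphi(y-T)\mid U=u]}{\mathbb E[\varphi(y-T)\mid U=u]}.$$
This is continuous in $(y,A,K)$ by dominated convergence. Thus $\hat V_s$ is almost surely continuous in $(A,K)$.

The Gaussian matrix $G-\sqrt{1-s}\,K\Gamma Z$ is uncorrelated with $\sqrt{1-s}\,\Gamma G+Z$, and hence independent of $(Y_s,U)$. It follows that $\hat V_s=\mathbb E[X-\sqrt s\,K\Gamma Z\mid Y_s,U]$. For $\|\Gamma\|\le c$ we get
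$$|\hat V_s|^2\le\mathbb E\big[(|X|+c|Z|)^2\,\big|\,Y_s,U\big].$$
Conditional expectations of one integrable variable are uniformly integrable. So $\langle\hat V_s\rangle$ is continuous in $(A,K)$, with a bound independent of $s$. Integrating over $s$ proves (c).

**The fixed point.** Since $\Sigma-Q\preceq I$, the continuous map
$$K\longmapsto\big(\Sigma-Q(M(K),K)\big)_+$$
sends the compact convex set $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point $K$. Write $M=M(K)$.

Suppose $\Sigma-Q(M,K)$ had an eigenvector $w$ with a negative eigenvalue. Then $Kw=0$, so $w^\top G=0$ and $w^\top V_s=w^\top X$. Jensen's inequality would give $w^\top Q(M,K)w\le w^\top\Sigma w$, a contradiction. Hence
$$K=\Sigma-Q(M,K).$$
Now (3) reads
$$F(A)-g_A(K)=\tfrac12\operatorname{tr}\big[\Gamma C^{-1}\Gamma\,\big(Q(M,K)-Q(A,K)\big)\big].$$
This vanishes at $A=M$, and by (b) it is nonnegative for $A\preceq M$. ∎

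## 4. A channel stronger than both receivers

For $K\succ0$ define
$$P=(K^{-1}+A_2)^{1/2},\qquad \Delta=P^{-1}(A_1-A_2)P^{-1},\qquad \widetilde A(K)=A_2+P\Delta_+P.$$
The map $\widetilde A$ is continuous. Since $\Delta_+\succeq\Delta$ and $\Delta_+\succeq0$, we have $\widetilde A(K)\succeq A_1$ and $\widetilde A(K)\succeq A_2$.

**Lemma 3.** *For $K\succ0$ and $M=\widetilde A(K)$, there is $0\preceq B\preceq K$ with*
$$g_M(K)-g_2(K)=g_1(B)-g_2(B).$$

*Proof.* We have $K^{-1}+A_2=P^2$ and $K^{-1}+M=P(I+\Delta_+)P$. So the left side equals $\frac12\log\det(I+\Delta_+)$. If $\Delta_+=0$, take $B=0$.

Otherwise, let the columns of $O$ be an orthonormal basis of the range of $\Delta_+$, and put
$$T=P^{-1}O,\qquad B=T(T^\top K^{-1}T)^{-1}T^\top.$$
Then $K^{-1/2}BK^{-1/2}$ is an orthogonal projection, so $0\preceq B\preceq K$. By Sylvester's determinant identity,
$$\det(I+A_kB)=\frac{\det\big(T^\top(K^{-1}+A_k)T\big)}{\det(T^\top K^{-1}T)}.$$
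For $k=2$ the numerator is $1$. For $k=1$ it is $\det(I+O^\top\Delta O)=\det(I+\Delta_+)$. ∎

## 5. The converse of Theorem 1

Take a sequence of codes achieving $(R_0,R_1,R_2)$. For the code of length $n$, define $F$ from its input $X$ and $U=W_0$. Throughout, $\{k,l\}=\{1,2\}$.

By Fano's inequality, $nR_0\le I(W_0;Y_k)+o(n)$. Also $I(W_0;Y_k)=I(X;Y_k)-nF(A_k)$, and the Gaussian maximum-entropy bound gives $I(X;Y_k)\le ng_k(I)$. Therefore
$$R_0\le g_k(I)-F(A_k)+o(1).\tag{4}$$

Secrecy and Fano's inequality give
$$I(W_k;Y_l\mid W_0)\le I(W_k;Y_l)+H(W_0\mid Y_l)=o(n).$$
Using Fano's inequality once more,
$$nR_k\le I(W_k;Y_k\mid W_0)-I(W_k;Y_l\mid W_0)+o(n).\tag{5}$$

Let $M\succeq A_1,A_2$ and $\widetilde Y=M^{1/2}X+Z$. Both receivers are degraded versions of $\widetilde Y$, so
$$
\begin{aligned}
I(W_k;Y_k\mid W_0)&\le I(W_k;\widetilde Y\mid W_0)\\
&=nF(M)-I(X;\widetilde Y\mid W_0,W_k)\\
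&\le nF(M)-I(X;Y_l\mid W_0,W_k)\\
&=nF(M)-nF(A_l)+I(W_k;Y_l\mid W_0).
\end{aligned}
$$
Hence, with an error term that does not depend on $M$,
$$R_k\le F(M)-F(A_l)+o(1).\tag{6}$$

For $K\in\mathcal K$ put $K'=K+\frac1n(I-K)$, so that $K'\succ0$ and $K\preceq K'\preceq I$. Apply Lemma 2 to the map $K\mapsto\widetilde A(K')$. We obtain $K$ and $M=\widetilde A(K')\succeq A_1,A_2$ with
$$F(M)=g_M(K)\le g_M(K'),\qquad F(A_k)\ge g_k(K)=g_k(K')-o(1).$$
The last equality holds because $g_k$ is uniformly continuous on $\mathcal K$.

Let $B\preceq K'$ be given by Lemma 3 applied to $K'$. Then (4) and (6) become
$$
\begin{aligned}
R_0&\le g_k(I)-g_k(K')+o(1),\qquad k=1,2,\\
R_1&\le g_M(K')-g_2(K')+o(1)=g_1(B)-g_2(B)+o(1),\\
R_2&\le g_M(K')-g_1(K')+o(1)=g_1(B)-g_2(B)+g_2(K')-g_1(K')+o(1).
\end{aligned}
$$
The pairs $(B,K')$ lie in the compact set $\{0\preceq B\preceq K'\preceq I\}$. Any limit point as $n\to\infty$ satisfies (1). ∎

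The converse used the power constraint only in expectation.

## 6. The direct part of Theorem 1

Lower-case letters now denote a single channel use, $y_k=H_kx+z_k$. As in [1], we use the inner bound of Xu, Cao and Chen [15]. That bound is stated for discrete channels, so Appendix B proves the version needed here.

**Proposition 4.** *Let $(v_0,v_1,v_2,x)$ be random vectors independent of the noise, with $\mathbb E\,xx^\top\prec I$ and with the informations below finite. Suppose each rate is either zero or satisfies its inequality in*
$$R_0<\min_k I(v_0;y_k),\qquad R_k<I(v_k;v_0,y_k)-I(v_k;v_0,v_l,y_l).\tag{7}$$
*Suppose also that $v_0$ is constant if $R_0=0$. Then $(R_0,R_1,R_2)$ is achievable.*

Fix $0\preceq B\preceq K\preceq I$ and $0<\theta<1$. Let $x=x_0+x_1+x_2$, where the summands are independent centered Gaussians with covariances $\theta(I-K)$, $\theta B$ and $\theta(K-B)$. Define $L$ by $\mathbb E[x_1\mid H_1x_1+z_1]=L(H_1x_1+z_1)$, and make Costa's choice [16]:
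$$v_0=x_0,\qquad v_1=x_1+LH_1x_2,\qquad v_2=x_2.$$

The vector $v_1-L(y_1-H_1x_0)=x_1-L(H_1x_1+z_1)$ is independent of $(x_0,x_2,y_1)$. So $v_1$ and $v_2$ are conditionally independent given $(v_0,y_1)$. This gives $I(v_1;v_2)\le I(v_2;v_0,y_1)<\infty$ and
$$I(v_1;v_0,y_1)=I(v_1;v_0,v_2,y_1),\qquad I(v_2;v_0,v_1,y_1)=I(v_2;v_0,y_1).$$
For $k=1,2$ we also have
$$
\begin{aligned}
I(v_0;y_k)&=g_k(\theta I)-g_k(\theta K),\\
I(v_1;v_0,v_2,y_k)&=I(v_1;v_2)+g_k(\theta B),\\
I(v_2;v_0,y_k)&=g_k(\theta K)-g_k(\theta B).
\end{aligned}
$$
Thus the bounds in (7) are those of (1) at $(\theta B,\theta K,\theta I)$. If $R_0=0$, take $x_0=0$ instead, which leaves the other two bounds unchanged. Letting $\theta\uparrow1$ and taking the closure completes the proof of Theorem 1. ∎

## 7. The capacity–equivocation region

Now a single message $W$ of rate $R$ is sent to receiver 1, subject to $H(W\mid Y_2)\ge nR_e-o(n)$. Let
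$$C_s=\max_{0\preceq B\preceq S}\,[g_1(B)-g_2(B)].$$

**Theorem 5** ([1, Theorem 1]; see also [3]). *The closure of the set of achievable pairs $(R,R_e)$ is given by $R\le g_1(S)$ and $0\le R_e\le\min\{R,C_s\}$.*

*Proof.* Again take $S=I$. The bounds $R_e\le R\le g_1(I)$ are immediate. Fano's inequality gives
$$nR_e\le I(W;Y_1)-I(W;Y_2)+o(n).$$
This is (5) with $k=1$ and $W_0$ constant, so Section 5 yields $R_e\le C_s$.

Theorem 1 achieves $(C_s,C_s)$. By time sharing, and because $R_e$ can always be lowered, it remains to achieve $(g_1(I),C_s)$.

Let $B$ attain $C_s$. Split $W=(W',W'')$ and use an ordinary superposition code $X=X'(W')+X''(W'')$, with Gaussian codebooks of covariances $\theta(I-B)$ and $\theta B$. Under successive decoding at receiver 1, the rates $(R',R'')$ can approach $(g_1(I)-g_1(B),\,g_1(B))$ as $\theta\uparrow1$.

With probability tending to one, the codebook has vanishing error probability, satisfies $\langle X''\rangle\preceq B$, and violates the power constraint for only a vanishing fraction of messages. For such a codebook, the maximum-entropy bound gives
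$$H(W\mid Y_2)\ge nR''-I(W'';Y_2\mid W')\ge n\big(R''-g_2(B)\big).$$
Replace the violating codewords by $0$. This changes the joint law by $o(1)$ in total variation, and hence the equivocation by $o(n)$. ∎

## Appendix A. The form (2) of de Bruijn's identity

The I-MMSE relation [17, Theorem 2] states that, for $\xi\in\mathbb R^d$ with finite second moment and an independent standard Gaussian $N$,
$$\frac{d}{d\gamma}I(\xi;\sqrt\gamma\,\xi+N)=\tfrac12\,\mathbb E\big|\xi-\mathbb E[\xi\mid\sqrt\gamma\,\xi+N]\big|^2.$$

By a linear change of variables, assume $C=I$ in (2). Put $\xi_s=\sqrt s\,\xi+\sqrt{1-s}\,N$ and $\zeta=\xi-\tau N=(\xi-\sqrt s\,\xi_s)/(1-s)$. Then
$$D(\xi_s\|N)=\tfrac12\big[s\,\mathbb E|\xi|^2-sd-d\log(1-s)\big]-I(\xi;\xi_s).$$
The first term has derivative $\frac12\mathbb E|\zeta|^2$ in $s$. By I-MMSE with $\gamma=s/(1-s)$, the derivative of $I(\xi;\xi_s)$ is $\frac12\mathbb E|\zeta-\mathbb E[\zeta\mid\xi_s]|^2$. Their difference is $\frac12\mathbb E|\mathbb E[\zeta\mid\xi_s]|^2$, as required.

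Finally, $D(\xi_0\|N)=0$, and $D(\xi_s\|N)\to D(\xi\|N)$ as $s\uparrow1$ by data processing and lower semicontinuity. ∎

## Appendix B. Proof of Proposition 4

We use the binning method of Yassaee, Aref and Gohari [18]. Take $n$ i.i.d. copies of a pair $(v,\eta)$, with $v$ finite-valued and $\eta$ arbitrary. Give each sequence $v^n$ an independent uniform index among $e^{nr}$ values. Two standard facts hold on average over this assignment:

- **(i)** If $r>H(v\mid\eta)$, then $v^n$ can be recovered from its index and $\eta^n$ with vanishing error probability.
- **(ii)** If $r<H(v\mid\eta)$, then the index is asymptotically uniform and independent of $\eta^n$, in total variation.

To check these for arbitrary $\eta$, fix $a$ strictly between $r$ and $H(v\mid\eta)$. In case (i), $p(v^n\mid\eta^n)\ge e^{-na}$ with probability tending to one. At most $e^{na}$ sequences satisfy this, so a collision has probability at most $e^{n(a-r)}$. In case (ii), $p(v^n\mid\eta^n)\le e^{-na}$ with probability tending to one. Such sequences give each bin a mass of variance at most $e^{-n(a+r)}$, so they contribute at most $e^{n(r-a)/2}$ to the expected distance.

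**Binning.** Quantize $v_0,v_1,v_2$ to finite alphabets, finely enough that the strict inequalities in (7) persist. Leave $x,y_1,y_2$ unchanged. We can then choose $\rho_0,\rho_1,\rho_2$ with
$$\max_kH(v_0\mid y_k)<\rho_0<H(v_0)-R_0,$$
$$H(v_k\mid v_0,y_k)<\rho_k<H(v_k\mid v_0,v_l,y_l)-R_k.$$
Take $n$ i.i.d. copies of all variables, and bin $v_j^n$ to a pair $(W_j,J_j)$ of rates $(R_j,\rho_j)$. If $R_j=0$, omit this pair and the condition on $\rho_j$. Write $W$ and $J$ for the tuples of indices.

Some fixed assignment of bins has all of the following properties.

- By (i), receiver $k$ recovers $v_0^n$ and then, if $R_k>0$, $v_k^n$ from $(Y_k,J)$ with vanishing error probability. It therefore recovers $(W_0,W_k)$.
- By (ii), $(W_0,J_0)$ is asymptotically uniform, and $(W_k,J_k)$ is asymptotically uniform and independent of $(v_0^n,v_l^n,Y_l)$. Hence $(W,J)$ is asymptotically uniform, and $W_k$ is asymptotically independent of $(J,Y_l)$.
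- By the law of large numbers, $\frac1nXX^\top\preceq I$ with probability tending to one.

**The code.** Draw $(W,J)$ exactly uniformly, and let the encoder draw $X$ from its conditional law given $(W,J)$. It sends $0$ if that law is undefined or if $X$ violates the power constraint. This changes the law of $(W,J,X,Y_1,Y_2)$ by $o(1)$ in total variation.

The error probabilities therefore still vanish. Since $W_k$ takes $e^{O(n)}$ values, continuity of conditional entropy gives $I(W_k;Y_l\mid J)=o(n)$. Finally, fix a value of $J$ for which the sum of the error probabilities and the normalized leakages is at most its average. The messages remain independent and uniform, so this is the required code. ∎
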